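\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\w}{\omega}
\newcommand{\KK}{\mathrm{K}}
\renewcommand{\gg}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Convex canonical domains]{Convex canonical domains for coadjoint orbits and K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
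Mart\'inez Torres showed that a coadjoint orbit of a compact semisimple Lie algebra is a symplectic compactification of a star-shaped domain in the cotangent bundle of a real flag manifold. We show that it is a symplectic compactification of a fiberwise convex domain, the unit codisk bundle of a canonical Finsler metric. Homogeneity is not needed: every closed Lagrangian submanifold of a compact K\"ahler manifold has a Weinstein neighborhood of full volume which is a Finsler codisk bundle. We compute the inradius of the domain for every coadjoint orbit, and the domain itself for several families of orbits which are not Hermitian symmetric.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an adjoint orbit, not reduced to a point, of a compact semisimple Lie algebra $\gg$. An invariant inner product identifies $X$ with a coadjoint orbit, so it becomes a K\"ahler manifold $(X,\w,J)$ whose K\"ahler form is the Kostant--Kirillov--Souriau (KKS) form. Consider an involution of $\gg$, with fixed subalgebra $\kk$, whose opposite $\sigma$ fixes some point $x\in X$. Let $\KK$ be the compact connected group integrating $\kk$ inside the simply connected group of $\gg$. Then $\sigma$ is an anti-holomorphic isometry of $X$, its fixed point set is the Lagrangian orbit $L=\KK(x)$, and the orbit $X^*=\KK^\C(x)$ is open and dense.

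Mart\'inez Torres \cite[Theorem 1.1]{MT} constructed a $\KK$-equivariant real analytic symplectomorphism from $X^*$ to a bounded star-shaped domain of $T^*L$. The domain is produced by a Liouville flow, and he asked for a description of its shape. When $X$ is a Hermitian symmetric space, Bimmermann \cite{Bim} gave an explicit fiberwise convex model. We shall obtain a fiberwise convex model for every orbit and every involution as above.

The model is defined by the \emph{extremal function} of $L$,
\begin{equation}\label{eq:V}
V=\sup\{u\,:\,u\text{ is $\w$-plurisubharmonic on }X,\ u|_L\leq 0\}.
\end{equation}
Using the exponential map of the K\"ahler metric, we set
\begin{equation}\label{eq:F}
F(v)=\lim_{t\to 0^+}\frac{V(\exp(-tJv))}{t},\qquad v\in TL,
\end{equation}
\begin{equation}\label{eq:D}
D=\{p\in T_q^*L\,:\,q\in L,\ p(v)<F(v)\text{ for all }v\in T_qL\setminus\{0\}\}.
\end{equation}
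By a \emph{Finsler metric} we mean a continuous function on $TL$ which is positive away from the zero section, and convex and positively homogeneous on each fiber. If $F$ is one, then $D$ is its open unit codisk bundle, which is bounded and fiberwise convex. We write $\lambda$ for the tautological 1-form of $T^*L$.

\begin{theorem}\label{thm:orbits}
Let $(X,\w)$ be an adjoint orbit of a compact semisimple Lie algebra, and let $\sigma$ be the opposite of a Lie algebra involution, with non-empty fixed point set $L\subset X$. Then \eqref{eq:F} defines a $\KK$-invariant Finsler metric on $L$ with $F(-v)=F(v)$, and there is a real analytic diffeomorphism
\begin{equation}\label{eq:psi}
\psi:(X^\circ,\w,\sigma)\to (D,d\lambda,\iota),
\end{equation}
where
\begin{itemize}
\item $X^\circ\subset X^*$ is an open neighborhood of $L$, invariant under $\KK$ and $\sigma$, whose complement in $X$ has measure zero;
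\item $D$ is the open unit codisk bundle of $F$;
\item $\iota$ is fiberwise multiplication by $-1$.
\end{itemize}
Moreover, $\psi$ is $\KK$-equivariant, takes $L$ onto the zero section, and intertwines the canonical momentum maps.
\end{theorem}

Compared with \cite{MT}, we gain convexity and an intrinsic description of the domain, and we discard a null subset of $X^*$. The latter cannot be avoided.

\begin{proposition}\label{pro:sharp}
Let $X$ be a regular orbit of $\su(3)$ and let the involution be complex conjugation. Then $X^*$ is not $\mathrm{SO}(3)$-equivariantly symplectomorphic to any fiberwise convex open subset of $T^*L$. In particular, the domain of \cite{MT} is not fiberwise convex.
\end{proposition}

No group appears in \eqref{eq:V}--\eqref{eq:D}. Our main result, from which Theorem \ref{thm:orbits} will be deduced, says that none is needed.

\begin{theorem}\label{thm:kahler}
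Let $L$ be a non-empty closed real analytic Lagrangian submanifold of a compact connected K\"ahler manifold $(X,\w,J)$. Then \eqref{eq:F} defines a Finsler metric on $L$, and the inclusion of $L$ extends to a smooth symplectic embedding
\[\Phi:(D,d\lambda)\to (X,\w)\]
whose image has a complement of measure zero. Suppose that we are also given
\begin{itemize}
\item a closed complex analytic subset $Z\subset X$ disjoint from $L$;
\item a compact Lie group $\Gamma$ of holomorphic or anti-holomorphic isometries of $X$ which preserve $L$ and $Z$.
\end{itemize}
Then $\Phi$ can be chosen $\Gamma$-equivariant and with image in $X\setminus Z$. Here an element of $\Gamma$ acts on $T^*L$ by its cotangent lift, followed by $\iota$ if the element is anti-holomorphic.
\end{theorem}

For volume reasons, no open subset of $T^*L$ strictly larger than $D$ embeds symplectically in $X$. The class of $\w$ need not be rational. If $L$ is only smooth, it still has a Weinstein neighborhood of full volume which is a Finsler codisk bundle (Corollary \ref{cor:smooth}).

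For a coadjoint orbit, $D$ is determined by one fiber. The momentum map identifies the closure of the fiber over $x$ with a centrally symmetric convex body $C(x)$ in the orthogonal complement $\kk_x^\perp\subset\kk$ of the isotropy algebra. Our last result is about this body. Its first item addresses, for the convex model, the comparison with the bi-invariant metric proposed in \cite{MT}.

\begin{theorem}\label{thm:shape}
In the setting of Theorem \ref{thm:orbits} the following holds.
\begin{enumerate}[(i)]
\item The largest ball of $\kk_x^\perp$ centered at the origin and contained in $C(x)$ has radius
\[r=\tfrac12\min\{|y-\sigma y|\,:\,y\in X\setminus L,\ [y,\sigma y]=0\}.\]
If $x$ lies in a Cartan subalgebra of $\gg$ fixed pointwise by $\sigma$ (the case of a Weyl involution), then $r$ is the minimum of $|\alpha(x)|/|\alpha|$ over the roots with $\alpha(x)\neq0$.
\item If $x$ and $x'$ lie in one closed Weyl chamber of a maximal abelian subspace of $\gg^\sigma$, then $C(x)+C(x')\subset C(x+x')$.
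\item Let $\gg=\su(N)$, with inner product $-\mathrm{tr}(\xi\eta)$ and with complex conjugation as involution. Let $x=i\,\mathrm{diag}(x_1,\dots,x_N)$ with $x_1\geq\dots\geq x_N$. Assume that the $x_k$ take at most three values, or that they take four values and $x_1$ or $x_N$ has multiplicity one. Then
\begin{equation}\label{eq:explicit}
F([\xi,x])=\sum_{k=1}^{N-1}(x_k-x_{k+1})\,\|\xi^{(k)}\|_1,\qquad \xi\in\mathfrak{so}(N),
\end{equation}
where $\xi^{(k)}$ is the lower left $(N-k)\times k$ block of $\xi$, and $\|\cdot\|_1$ is the sum of the singular values.
\end{enumerate}
\end{theorem}

In item (iii), which covers every orbit for $N\leq4$, the body $C(x)$ is thus a Minkowski sum of operator norm balls.

Dense disk bundles around $\mathbb{RP}^n\subset\mathbb{CP}^n$ and around the Lagrangian sphere in a quadric are classical \cite{Bir,Au}. These spaces, like the Grassmannians in item (iii), are Hermitian symmetric and so belong to the setting of \cite{Bim}. For general Lagrangians, the radius of a Weinstein neighborhood has been bounded from above and from below, see for instance \cite{Ze,Ya}. We know of no earlier result which fills a K\"ahler manifold with a fiberwise convex neighborhood of an arbitrary Lagrangian.

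Our proofs combine ideas from two sources. The first is pluripotential theory. For a convex body of $\R^n\subset\C^n$, the normal derivative of the extremal function is known as the Baran metric. Its existence and its relation to the equilibrium measure are due to Bedford and Taylor \cite{BT2} in the symmetric case, and to Burns, Levenberg, Ma'u and R\'ev\'esz \cite{BLMR} in general; see also \cite{Ba}, and \cite{BLMP} for $\mathbb{RP}^n$. The proofs in \cite{BT2,BLMR} rest on explicit descriptions of the extremal function. Having none, we use a variant of Walsh's translation argument \cite{Wa}. The second source is the work of Kaveh \cite{Ka} and Witt Nystr\"om \cite{WN}, who fill projective manifolds with toric domains by means of Okounkov bodies. From \cite{WN} we take the idea of inserting a rescaled model potential with a regularized maximum. The passage from compact subsets of $D$ to all of $D$ is an exhaustion argument in the style of McDuff \cite{Mc}.

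Some questions remain. We have no closed formula for $F$ on a general orbit. Neither do we describe the set $X\setminus X^\circ$, or how the boundary of $D$ is collapsed onto it.

In Section \ref{sec:extremal} we prove that $F$ is a Finsler metric and that $D$ and $X$ have the same volume. In Section \ref{sec:embedding} we construct the embedding and prove Theorem \ref{thm:kahler}. Section \ref{sec:orbits} contains the proofs of the statements on coadjoint orbits, except for real analyticity, which is treated in the Appendix.

\section{Extremal functions, Finsler metrics, and volumes}\label{sec:extremal}

In this section and the next, $X$ and $L$ are as in Theorem \ref{thm:kahler}, $n=\dim L$, and $\rho$ is the distance to $L$. We set $d^cu=-du\circ J$, so that $dd^cu=\Delta u\,da\wedge db$ on the plane with coordinate $a+ib$. We abbreviate plurisubharmonic to psh. A function $u$ is $\w$-psh if its sum with any local potential of $\w$ is psh. The functions in \eqref{eq:V} will be called \emph{competitors}.

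We use three standard results.
\begin{enumerate}[(A)]
\item If $L$ is not pluripolar, the upper semicontinuous regularization $V^*$ of $V$ is a bounded $\w$-psh function. The measure $(\w+dd^cV^*)^n$ is concentrated on $L$ and has mass $\int_X\w^n$ \cite{GZ}.
\item Every $\w$-psh function on $X$ is a decreasing limit of smooth $\w$-psh functions \cite{De,BK}.
\item If continuous psh functions $u_k$ converge locally uniformly to $u$, then $(dd^cu_k)^n$ converges weakly to $(dd^cu)^n$ \cite{BT1}.
\end{enumerate}

Since $L$ is real analytic and totally real, it is covered by \emph{adapted charts}, that is, holomorphic coordinates $z=a+ib$ in which $L=\{b=0\}$. In particular $L$ is not pluripolar. After shrinking such a chart, there is a constant $A$ such that $u+A|b|^2$ is psh for every $\w$-psh function $u$.

We also fix a real analytic embedding $L\subset\R^m$ \cite{Gr}. Its complexification identifies a neighborhood of $L$ in $X$ with a locally closed complex submanifold of $\C^m$, on which $|\im y|$ is comparable to $\rho(y)$. The nearest point retraction onto $L$ complexifies to a holomorphic map $\pi$ from a neighborhood of $L$ in $\C^m$ to this submanifold. We fix an open neighborhood $U$ of $L$ in $X$ so small that $\pi$ is defined, and is the identity, on a neighborhood of $\overline U$ in $X$.

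Estimates like the next one are known \cite{SZ,BO}. We include the short proof.

\begin{lemma}\label{lem:linear}
The function $V$ is $\w$-psh and is a uniform limit of smooth $\w$-psh functions. There is a constant $C_0$ such that $C_0^{-1}\rho\leq V\leq C_0\rho$.
\end{lemma}

\begin{proof}
Let $0\le\chi\le1$ be a cutoff function supported in $U$ and equal to $1$ near $L$. The function $\chi|\im y|+1-\chi$ is psh near $L$, smooth away from $L$, and comparable to $\rho$. A small multiple of it is a competitor, and this gives the lower bound.

Let $u$ be a competitor. In an adapted chart take a real point $a$ and a real unit vector $v$. The function $\zeta\mapsto u(a+\zeta v)+A(\im\zeta)^2$ is subharmonic near a disk $|\zeta|\leq\delta$ and non-positive on its real diameter. By (A) it is bounded above by a constant $C_1>0$ independent of $u$. Comparing with the harmonic measure of the semicircle in the upper half disk gives
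\[u(a+itv)\leq C_1\tfrac{4}{\pi}\arctan(t/\delta),\qquad 0\leq t<\delta.\]
As $L$ is compact and $V$ is bounded, we get $V^*\leq C_0\rho$. Hence $V^*$ is a competitor and $V=V^*$.

Let $V_j\downarrow V$ be as in (B). By Dini's theorem $\epsilon_j=\max_LV_j$ tends to zero. Since $V_j-\epsilon_j$ is a competitor, $V_j-\epsilon_j\leq V\leq V_j$.
\end{proof}

The following lemma is our substitute for homogeneity.

\begin{lemma}\label{lem:walsh}
For every $\epsilon>0$ there is $\delta>0$ such that $V(y')\leq(1+\epsilon)V(y)$ whenever $y,y'\in U\setminus L$ satisfy
\[|\re (y'-y)|\leq\delta,\qquad |\im(y'-y)|\leq\delta\,|\im y|.\]
\end{lemma}

\begin{proof}
Write $y=a+ib$ and $y'=a'+ib'$ in $\C^m$. Using the complex bilinear dot product, define
\[T(z)=z+(a'-a)+\frac{(z-a)\cdot b}{|b|^2}\,(b'-b).\]
This affine map has real coefficients, $T(y)=y'$, and $|T(z)-z|\leq\delta(1+|z-a|)$. For small $\delta$ the holomorphic map $g=\pi\circ T$ is therefore defined near $\overline U$, sends $L$ to $L$, and sends $y$ to $y'$. As $\delta\to0$ it tends to the identity in $C^1(\overline U)$, uniformly in $y$ and $y'$.

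By Lemma \ref{lem:linear}, $V$ is continuous, and it is positive on $\partial U$. So for small $\delta$ we have $g^*\w\leq(1+\epsilon)\w$ on $U$ and $V\circ g<(1+\epsilon)V$ on $\partial U$. By the first inequality, $u=(1+\epsilon)^{-1}V\circ g$ is $\w$-psh on $U$. By the second, the function equal to $\max(u,V)$ on $U$ and to $V$ elsewhere is $\w$-psh on $X$. It vanishes on $L$, so it is a competitor. Thus $u(y)\leq V(y)$.
\end{proof}

We write $e(v)=\exp(-Jv)$ and $e_t(v)=e(tv)$ for $v\in TL$. The restriction of $F$ to $T_qL$ is denoted by $F_q$.

\begin{proposition}\label{pro:finsler}
The limit \eqref{eq:F} exists and is a Finsler metric. Moreover, as $t\to0^+$:
\begin{enumerate}[(i)]
\item $t^{-1}V\circ e_t\to F$ uniformly on compact subsets of $TL$;
\item in an adapted chart around $q\in L$, $t^{-1}V(q+tz)\to F_q(-\im z)$ uniformly on compact subsets of $\C^n$.
\end{enumerate}
\end{proposition}

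\begin{proof}
Say that a sequence $(y_k,t_k)$ \emph{represents} $v\in T_qL$ if $t_k\to0^+$, $y_k\to q$, and $-\im y_k/t_k\to v$. This may be tested in $\C^m$ or in an adapted chart, because a holomorphic map $\Theta$ which is real on real points satisfies $\im\Theta(a+ib)=d\Theta_a(b)+O(|b|^2)$. If $(y_k,t_k)$ and $(y'_k,t_k)$ both represent $v$, then
\begin{equation}\label{eq:same}
\big(V(y_k)-V(y'_k)\big)/t_k\to0.
\end{equation}
For $v=0$ this follows from Lemma \ref{lem:linear}. For $v\neq0$, Lemma \ref{lem:walsh} shows that $V(y_k')/V(y_k)\to1$, and Lemma \ref{lem:linear} shows that $V(y_k)=O(t_k)$.

Fix $v\in T_qL$ and put $G_t(a)=V(a-itv)/t$ in an adapted chart. We claim that $G_t(q)$ converges. Given $\epsilon>0$, by \eqref{eq:same} there is $\delta>0$ such that $|G_t(a)-G_t(q)|\leq\epsilon$ if $t<\delta$ and $|a-q|<\delta$. Take a smooth probability density $\chi$ with compact support in $\{|a-q|<\delta\}$, and set
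\[I(t)=\int\chi(a)\,V(a-itv)\,da\]
for $t$ near $0$. Since $V+A|b|^2$ is subharmonic on the complex lines of direction $v$, in the sense of distributions
\[I''(t)\geq-\int(\partial_v^2\chi)(a)\,V(a-itv)\,da-2A|v|^2.\]
The right-hand side is bounded, so $I$ plus a multiple of $t^2$ is convex. As $I(0)=0$, the quotient $I(t)/t=\int\chi\, G_t$ has a finite limit as $t\to0^+$. Hence the upper and lower limits of $G_t(q)$ differ by at most $2\epsilon$, and the claim follows.

Call the limit $F(v)$. By \eqref{eq:same}, $V(y_k)/t_k\to F(v)$ for every sequence which represents $v$. In particular $V(e(t_kv_k))/t_k\to F(v)$ whenever $v_k\to v$ in $TL$ and $t_k\to0^+$. Convergence along all such sequences implies that $F$ is continuous and that (i) holds. Item (ii) follows in the same way.

The function $F$ is positively homogeneous, and by Lemma \ref{lem:linear} it is positive away from the zero section. By (ii), $F_q(-\im z)$ is a locally uniform limit of the psh functions $t^{-1}V(q+tz)+tA|\im z|^2$. A psh function which depends only on $\im z$ is convex, so $F_q$ is convex.
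\end{proof}

\begin{proposition}\label{pro:volume}
The symplectic volumes of $D$ and $X$ agree: $\int_D(d\lambda)^n=\int_X\w^n$.
\end{proposition}

\begin{proof}
By (A), the measure $\mathsf m=(\w+dd^cV)^n$ is concentrated on $L$ and has mass $\int_X\w^n$. In an adapted chart, let $|D_q|$ be the Lebesgue measure of the fiber of $D$ over $q$. It is enough to show that $\mathsf m=n!\,|D_q|\,dq$.

Fix $q$, and a local potential $\phi$ of $\w$ with $\phi(q)=0$ and $d\phi_q=0$. By Proposition \ref{pro:finsler}, the psh functions $u_t(z)=t^{-1}(V+\phi)(q+tz)$ converge locally uniformly to $u_0(a+ib)=F_q(-b)$.

For a smooth convex function $f(b)$ one has $(dd^cf)^n=n!\det(f'')\,da\,db$. By approximation, for any convex $f$ the measure $(dd^cf)^n$ is the product of $n!\,da$ with the real Monge--Amp\`ere measure of $f$. The latter assigns to a set the Lebesgue measure of its image under the subdifferential. The subdifferential of $F_q$ is $\overline{D_q}$ at the origin, and is contained in $\partial D_q$ elsewhere. Therefore
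\[(dd^cu_0)^n=n!\,|D_q|\,da\otimes\delta_{b=0}.\]

This measure does not charge the unit sphere of $\C^n$. The mass of $(dd^cu_t)^n$ on the unit ball is $t^{-n}\mathsf m(B(q,t))$, where $B(q,t)$ is the ball of radius $t$ in $\R^n$. So (C) gives
\[\lim_{t\to0^+}\frac{\mathsf m(B(q,t))}{|B(q,t)|}=n!\,|D_q|\qquad\text{for every }q.\]
This limit is infinite almost everywhere with respect to the singular part of $\mathsf m$, and it equals the density of the absolutely continuous part Lebesgue almost everywhere \cite[Chapter 7]{Ru}. Hence the singular part vanishes and $\mathsf m=n!\,|D_q|\,dq$.
\end{proof}

\section{Legendre transforms, K\"ahler potentials, and Moser isotopies}\label{sec:embedding}

We now bring in $Z$ and $\Gamma$, which may be empty and trivial. Define $\varepsilon:\Gamma\to\{\pm1\}$ by $\gamma^*\w=\varepsilon(\gamma)\w$, and let $\gamma$ act on $TL$ and $T^*L$ by $\varepsilon(\gamma)$ times its natural lift. Then $e$ is equivariant. Composition with $\gamma$ preserves $\w$-psh functions, so $V$, $F$ and $D$ are invariant.

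We call a form $\alpha$ \emph{$\varepsilon$-invariant} if $\gamma^*\alpha=\varepsilon(\gamma)\alpha$ for all $\gamma$. Examples are $\w$, $\lambda$, and $d^cu$ for an invariant function $u$. The vector field dual to an $\varepsilon$-invariant 1-form with respect to an $\varepsilon$-invariant symplectic form is invariant. For this reason all the flows below are equivariant.

We write $B_R=\{v\in TL:|v|\leq R\}$. A smooth function on a vector bundle will be called \emph{strongly convex} if its Hessian along the fibers is positive definite.

\begin{lemma}\label{lem:legendre}
There is an invariant strongly convex function $f:TL\to[0,\infty)$, vanishing on the zero section, with the following properties:
\begin{enumerate}[(i)]
\item Its fiber derivative is an equivariant diffeomorphism $\ell:TL\to D$.
\item For every $R$ there are $0<s<1$ and an invariant strongly convex function $\hat f$ on $TL$ such that $\hat f=f$ on $B_R$ and $0\leq\hat f\leq sF$.
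\end{enumerate}
\end{lemma}

\begin{proof}
The dual norm $H$ of $F$ is continuous and fiberwise convex, and $D=\{H<1\}$. Put $\epsilon_j=2^{-j-3}$ for $j\geq1$. Convolution in local trivializations and a partition of unity on $L$ give smooth fiberwise convex functions $H_j$ with $|H_j-H|<\epsilon_j$ on $D$. Choose smooth convex non-decreasing functions $\chi_j$ which vanish on $(-\infty,1-3\epsilon_j]$ and satisfy $\chi_j(1-2\epsilon_j)\geq1$. Then $\chi_j\circ H_j$ vanishes where $H\leq1-4\epsilon_j$, and is at least $1$ where $H\geq1-\epsilon_j$. Let $\varphi$ be the $\Gamma$-average of
\[|p|^2+\sum_j\chi_j(H_j(p)).\]
It is a proper, invariant, strongly convex function $D\to[0,\infty)$ which vanishes on the zero section.

The fibers of $D$ are bounded and convex, so the fiber derivative of $\varphi$ is a diffeomorphism $D\to TL$. Its inverse is the fiber derivative of the Legendre transform $f(v)=\max_p\,(p(v)-\varphi(p))$. This $f$ is invariant, strongly convex, non-negative, and zero on the zero section.

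For (ii), choose $c>\max_{B_R}\varphi\circ\ell$ and a convex diffeomorphism $\kappa:[0,c+1)\to[0,\infty)$ which is the identity on $[0,c]$. Let $\hat f$ be the Legendre transform of $\kappa\circ\varphi$, a function defined on $\{\varphi<c+1\}$. For $v\in B_R$ the maximum defining $\hat f(v)$ is still attained at $\ell(v)$, so $\hat f(v)=f(v)$. The set $\{\varphi<c+1\}$ lies in $sD$ for some $s<1$, and $\kappa\circ\varphi$ is non-negative and vanishes on the zero section. Hence $0\leq\hat f\leq sF$.
\end{proof}

The map $e$ identifies a small disk bundle of $TL$ with a tubular neighborhood of $L$ disjoint from $Z$. Since $L$ is Lagrangian, the radial homotopy formula gives on this neighborhood an $\varepsilon$-invariant primitive $\beta$ of $\w$ which vanishes at the points of $L$. For a function $f$ on $TL$ and $t>0$, we define on the same neighborhood
\[f_t=t\,f\circ e_t^{-1}.\]

\begin{lemma}\label{lem:model}
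Let $f$ be a strongly convex function on $TL$ with fiber derivative $\ell$, and let $R>0$.
\begin{enumerate}[(i)]
\item The family of 1-forms $\alpha_t=e_t^*(\beta+d^cf_t)$ on $B_R$ extends smoothly to $t=0$, and $\alpha_0=\ell^*\lambda$.
\item For all small $t>0$, $dd^cf_t>0$ on $e_t(B_R)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We transfer bundle coordinates $(q,v)$ from $TL$ to $X$ by $e$. Along $L$ we have $J\partial_{q_i}=-\partial_{v_i}$ and $J\partial_{v_i}=\partial_{q_i}$, and so $d^cv_i=dq_i$ there. Since $f_t(q,v)=tf(q,v/t)$,
\begin{equation}\label{eq:dc}
d^cf_t=\sum_i f_{v_i}(q,v/t)\,d^cv_i+t\sum_if_{q_i}(q,v/t)\,d^cq_i.
\end{equation}
The pullback of \eqref{eq:dc} by $(q,v)\mapsto(q,tv)$ is smooth in $t$, and at $t=0$ it is $\sum f_{v_i}dq_i=\ell^*\lambda$. The family $e_t^*\beta$ is smooth and vanishes at $t=0$. This proves (i).

Differentiating \eqref{eq:dc} we obtain, on $e_t(B_R)$,
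\[t\,dd^cf_t=\sum_{i,j}f_{v_iv_j}(q,v/t)\,dv_j\wedge d^cv_i+O(t).\]
On a pair $(Y,JY)$ the sum takes the value $Q(dv(Y))+Q(dv(JY))$, where $Q$ is the fiber Hessian of $f$ at a point of $B_R$. Near $L$ this is bounded below by a fixed positive multiple of $|Y|^2$, which proves (ii).
\end{proof}

From now on $f$ is the function of Lemma \ref{lem:legendre}. Let $\cH$ be the convex set of invariant smooth functions $u$ on $X$ which are constant near $Z$ and satisfy $\w+dd^cu>0$. The extremal function allows us to extend the local models to elements of $\cH$.

\begin{proposition}\label{pro:gluing}
Let $R>0$. For every sufficiently small $t>0$ there is $u\in\cH$ such that $u=f_t$ on $e_t(B_R)$.
\end{proposition}

\begin{proof}
By \cite[Lemma 2.1]{DP} there is a function which is smooth on $X\setminus Z$, has logarithmic poles along $Z$, and whose $dd^c$ is bounded below by a multiple of $-\w$. We subtract a constant from it, cut it off near $L$, multiply it by a small number, and average it over $\Gamma$. The result is an invariant $\w$-psh function $\eta\leq0$ which is smooth on $X\setminus Z$, vanishes near $L$, and tends to $-\infty$ at $Z$. If $Z$ is empty we take $\eta=0$.

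Let $\hat f$ and $s$ be as in Lemma \ref{lem:legendre} (ii). Fix $s<s'<1$, put $c=C_0R+3$, and choose $R'>R$ with $(s'-s)F\geq c+4$ on $\partial B_{R'}$. By Lemma \ref{lem:model} and Proposition \ref{pro:finsler}, for all small $t\in(0,1)$:
\begin{itemize}
\item $e_t$ embeds $B_{R'}$ in the tubular neighborhood, and on its image $\eta=0$ and $dd^c\hat f_t>0$;
\item $V\circ e_t\geq t(F-1)$ on $\partial B_{R'}$.
\end{itemize}
Fix such a $t$. By Lemma \ref{lem:linear} and averaging, there is an invariant smooth $\w$-psh function $V'$ with $|V'-V|\leq t$. The function
\[w=s'V'+\tfrac{1-s'}{2}\,\eta-ct\]
is smooth on $X\setminus Z$ and satisfies $\w+dd^cw\geq\frac{1-s'}{2}\w$. By our choices,
\begin{align*}
w\circ e_t&\leq t(C_0R+1-c)=-2t\leq t\hat f-2t&&\text{on }B_R,\\
w\circ e_t&\geq t(s'F-2-c)\geq t(sF+2)\geq t\hat f+2t&&\text{on }\partial B_{R'}.
\end{align*}

Let $\theta$ be a smooth convex function on $\R$ which agrees with the absolute value outside $(-t,t)$, and put $\widetilde\max(a,b)=\frac12(a+b+\theta(a-b))$. This regularized maximum preserves the condition $\w+dd^c(\cdot)>0$. Define $u'=\widetilde\max(\hat f_t,w)$ on $e_t(B_{R'})$, and $u'=w$ elsewhere. By the second inequality $u'$ is smooth on $X\setminus Z$. By the first, $u'=f_t\geq0$ on $e_t(B_R)$. Finally, $u=\widetilde\max(u',-1)$ equals $-1$ near $Z$ and has the required properties.
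\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:kahler}]
By Propositions \ref{pro:finsler} and \ref{pro:volume} and Lemma \ref{lem:legendre}, it suffices to construct an equivariant symplectic embedding $(TL,\ell^*d\lambda)\to(X\setminus Z,\w)$ which is the identity on $L$. We first embed each $B_R$, where $R$ is a positive integer.

By Lemma \ref{lem:model}, on any compact subset of $TL$ the forms $d\alpha_t$ are symplectic for small $t\geq0$. Let $g_t$ be the local flow, starting at $t=0$, of the vector field given by $d\alpha_t(Y_t,\cdot)=-\dot\alpha_t$. Then
\[g_t^*d\alpha_t=\ell^*d\lambda.\]
The flow fixes the zero section, because $\beta$ and $df$ vanish at its points. Choose $t_1\geq t_2\geq\dots>0$ such that, for $0<t\leq t_R$, the map $g_t$ is defined on $B_R$ and sends it into $B_{R+1}$, and Proposition \ref{pro:gluing} applies with radius $R+3$. Set
\[\cP_R=\{(t,u)\,:\,0<t\leq t_R,\ u\in\cH,\ u=f_t\text{ on }e_t(B_{R+1})\}.\]
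These sets are non-empty and $\cP_{R+1}\subset\cP_R$.

For $(t,u)\in\cP_R$, consider the K\"ahler forms $\w_\tau=\w+(1-\tau)dd^cu$, $\tau\in[0,1]$. Let $M_u$ be the time one map of the vector field given by $\w_\tau(Y_\tau,\cdot)=d^cu$. It is an equivariant diffeomorphism of $X$, it is the identity on $L$ and near $Z$, and $M_u^*\w=\w+dd^cu$. Therefore
\[\phi_{t,u}=M_u\circ e_t\circ g_t:(B_R,\ell^*d\lambda)\to(X\setminus Z,\w)\]
is an equivariant symplectic embedding which is the identity on $L$. It varies smoothly along smooth paths in $\cP_R$.

Next we show that any two points of $\cP_R$ are joined by a piecewise smooth path. Given $t_0\in(0,t_R]$, take $u_0\in\cH$ equal to $f_{t_0}$ on $e_{t_0}(B_{R+3})$. Take also an invariant cutoff function $\chi$ supported in that set and equal to $1$ on $e_{t_0}(B_{R+2})$. For $t\leq t_R$ close to $t_0$,
\[\big(t,\ u_0+\chi\,(f_t-f_{t_0})\big)\in\cP_R.\]
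The fibers of the projection $\cP_R\to(0,t_R]$ are convex, so a partition of unity in $t$ turns these local sections into a global smooth section. Every point of $\cP_R$ is joined to this section by a segment.

Consequently, any two of our embeddings of $B_R$ differ by an equivariant symplectomorphism of $X\setminus Z$. To see this, let $\phi_\tau$ be the isotopy given by a smooth path in $\cP_R$. The contraction of its velocity with $\w$ is a closed $\varepsilon$-invariant 1-form on $\phi_\tau(B_R)$ which vanishes along $L$. As $B_R$ retracts by deformation onto $L$, this form is $dH_\tau$ for a unique function $H_\tau$ vanishing on $L$, and $H_\tau$ is $\varepsilon$-invariant. Extend $H_\tau$ to a smooth function with compact support in $[0,1]\times(X\setminus Z)$, and replace the extension by the average of $\varepsilon(\gamma)H_\tau\circ\gamma$. Its Hamiltonian flow is equivariant and carries $\phi_0$ to $\phi_\tau$.

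Finally, for each $R$ let $\phi^R:B_R\to X\setminus Z$ be the embedding given by some point of $\cP_R$. Since $\cP_{R+1}\subset\cP_R$, there is an equivariant symplectomorphism $\Theta_R$ of $X\setminus Z$ with $\Theta_R\circ\phi^{R+1}=\phi^R$ on $B_R$. Each of the embeddings
\[\Theta_1\circ\dots\circ\Theta_{R-1}\circ\phi^R:B_R\to X\setminus Z\]
then extends the previous one. Their union is an injective, equivariant, symplectic local diffeomorphism $TL\to X\setminus Z$ which is the identity on $L$, as required.
\end{proof}

\subsection{Smooth Lagrangians}

Real analyticity can be dropped if one does not ask for a canonical Finsler metric.

\begin{corollary}\label{cor:smooth}
Let $L$ be a non-empty closed smooth Lagrangian submanifold of a compact connected K\"ahler manifold $X$. For some Finsler metric on $L$, the inclusion of $L$ extends to a symplectic embedding of the open unit codisk bundle whose image has full volume in $X$.
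\end{corollary}

\begin{proof}
Choose a diffeomorphism $g$ of $X$, $C^\infty$-close to the identity, such that $L'=g(L)$ is real analytic \cite[Chapter 2]{Hi}. Then $L'$ is Lagrangian for $g_*\w=\w+d\vartheta$, where $\vartheta$ is a $C^\infty$-small 1-form. We have $TX|_{L'}=TL'\oplus JTL'$, with bounds that are uniform as $g$ tends to the identity. Hence there is a $C^\infty$-small function $u$, vanishing on $L'$, with $d^cu=\vartheta$ on $TL'$.

The form $\w'=\w+dd^cu$ is K\"ahler. The forms on the segment from $g_*\w$ to $\w'$ are symplectic, and $L'$ is Lagrangian for all of them. The Moser vector field defined by $\vartheta-d^cu$ is tangent to $L'$, because this 1-form vanishes on $TL'$. So the pairs $(X,\w,L)$ and $(X,\w',L')$ are symplectomorphic, and we apply Theorem \ref{thm:kahler} to the second one.
\end{proof}

\section{The shape of the domain of a coadjoint orbit}\label{sec:orbits}

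We return to the setting of Theorem \ref{thm:orbits}. The momentum map of $\KK$ is the orthogonal projection
\[\mu:X\to\kk,\qquad\mu(y)=\tfrac12(y-\sigma y).\]
We fix the sign of the KKS form by $\w(\xi_X,\cdot)=-d\langle\mu,\xi\rangle$, where $\xi_X(y)=[\xi,y]$. The choice is immaterial, since $\sigma$ reverses $\w$ and $J$. The complement $Z=X\setminus X^*$ is the locus where the vector fields of $\kk^\C$ do not span the tangent space, so it is a complex analytic subset.

By \cite[Propositions 3.2 and 3.3]{MT}, $\w=dd^ch$ on $X^*$ for a proper real analytic function $h\geq0$ which is invariant under $\KK$ and $\sigma$ and vanishes exactly on $L$. The functions $d^ch(\xi_X)$ and $\langle\mu,\xi\rangle$ have the same differential and vanish on $L$, so they agree. Along $y_t=\exp(-it\xi)y$, with $y\in X^*$ and $\xi\in\kk$, we thus have
\begin{equation}\label{eq:KN}
\frac{d}{dt}h(y_t)=\langle\mu(y_t),\xi\rangle,\qquad\frac{d}{dt}\langle\mu(y_t),\xi\rangle=|\xi_X(y_t)|^2.
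\end{equation}
The second identity holds for every $y\in X$. In particular $h(y_t)$ is convex, and therefore
\begin{equation}\label{eq:slope}
h(\exp(-i\xi)x)\leq|\xi|\,|\mu(\exp(-i\xi)x)|.
\end{equation}
Since $\w$-psh functions which are bounded above extend across $Z$, we also have:
\begin{equation}\label{eq:compare}
\text{if $u$ is psh on $X^*$, $u|_L\leq0$ and $\sup(u-h)<\infty$, then $u\leq V+h$.}
\end{equation}

The proof of the next result is given in the Appendix.

\begin{proposition}\label{pro:analytic}
Let $\Gamma=\KK\times\Z_2$, with $\Z_2$ generated by $\sigma$, and let $X^\circ\subset X^*$ be an invariant open subset. If there is a smooth $\Gamma$-equivariant symplectomorphism $X^\circ\to D$, then there is a real analytic one.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:orbits}]
We apply Theorem \ref{thm:kahler} with $\Gamma=\KK\times\Z_2$ and $Z=X\setminus X^*$. As $\sigma$ is anti-holomorphic and is the identity on $L$, it acts on $TL$ and $T^*L$ by $-1$. Hence $F$ is $\KK$-invariant and even. Put $X^\circ=\Phi(D)$ and let $\psi$ be given by Proposition \ref{pro:analytic}. It identifies the fixed point sets of $\sigma$ and $\iota$, which are $L$ and the zero section. Both momentum maps vanish there and $D$ is connected, so $\psi$ intertwines them.
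\end{proof}

The support function of $C(x)$ is $\xi\mapsto F([\xi,x])$. Since $dh$ vanishes along $L$, Proposition \ref{pro:finsler} gives
\begin{equation}\label{eq:support}
F([\xi,x])=\lim_{t\to0^+}t^{-1}(V+h)(\exp(-it\xi)x),\qquad\xi\in\kk.
\end{equation}

As $\mu(x)=0$, \eqref{eq:KN} and the polar decomposition show that the isotropy group of $x$ in $\KK^\C$ is $\KK_x^\C$. By Mostow's theorem \cite{Mo}, the map
\begin{equation}\label{eq:mostow}
\KK\times_{\KK_x}\kk_x^\perp\to X^*,\qquad[k,\xi]\mapsto k\exp(-i\xi)x,
\end{equation}
is a diffeomorphism. Let $\varrho$ be the proper function on $X^*$ which corresponds to $|\xi|$. Up to sign, \eqref{eq:mostow} induces on $TL$ the adapted complex structure of the normal homogeneous metric \cite{Sz}, and for such a structure the norm is psh \cite{LS}. Thus $\varrho$ is psh.

\begin{proof}[Proof of items (i) and (ii) of Theorem \ref{thm:shape}]
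Put $r=\min_Z|\mu|$. We first show that $r$ is the inradius of $C(x)$.

Let $0<r'<r$. Pull back $h$, $\varrho$ and $|\mu|$ by $g\mapsto gx$ to the non-positively curved symmetric space $\KK\backslash\KK^\C$. There $\varrho$ is the distance to the totally geodesic submanifold $\KK_x\backslash\KK_x^\C$, and by \eqref{eq:KN} the gradient of $h$ has norm $|\mu|$. Since $h\geq0$, the downward gradient line from a point reaches $\{|\mu|\leq r'\}$ within length $h/r'$. The function $\varrho$ is bounded on this set, because the corresponding subset of $X$ is compact and contained in $X^*$. Hence $r'\varrho-h$ is bounded above. By \eqref{eq:compare} and \eqref{eq:support}, $F([\xi,x])\geq r'|\xi|$ for $\xi\in\kk_x^\perp$.

Conversely, assume that this last inequality holds for some $r'$. The function $V+h$ is psh and $\KK$-invariant, so it is convex along $t\mapsto\exp(-it\xi)x$. Therefore $V+h\geq r'\varrho$, and \eqref{eq:slope} gives
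\[|\mu|\geq r'-(\max V)/\varrho\qquad\text{on }X^*\setminus L.\]
Since $X^*$ is dense and $\varrho\to\infty$ at $Z$, we get $r\geq r'$.

To compute $r$ we use the standard description of the critical points of $|\mu|^2$ \cite{Ki}. Let $y\in Z$ be a point where $|\mu|=r$, and let $\xi=\mu(y)$. The curve $\exp(-it\xi)y$ stays in $Z$, and by \eqref{eq:KN} the derivative of $\frac12|\mu|^2$ along it at $t=0$ is $|\xi_X(y)|^2$. So $[\mu(y),y]=0$, that is, $[y,\sigma y]=0$. On the other hand, if $y\in X^*$ commutes with $\xi=\mu(y)$, then $|\xi|^2=d^ch(\xi_X(y))=0$ and $y\in L$. This proves the first formula for $r$.

In the case of a Weyl involution, let $r_0$ be the minimum of $|\alpha(x)|/|\alpha|$ over the roots with $\alpha(x)\neq0$. Two distinct commuting points of $X$ are simultaneously conjugate to $x$ and $wx\neq x$, for some $w$ in the Weyl group. These do not lie in a common closed chamber, so some root hyperplane separates them strictly. Both are at distance at least $r_0$ from it, whence $r\geq r_0$.

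Now let $\alpha$ realize $r_0$. The involution preserves the subalgebra $\su(2)$ of the root $\alpha$ and is not the identity on it, so this subalgebra meets $\kk$ in a line. Rotating the component of $x$ along the coroot into that line, we get a point $y=x_0+\xi\in X$ with $x_0\in\ker\alpha$, $\xi\in\kk$, $[x_0,\xi]=0$ and $|\xi|=r_0$. Thus $r\leq r_0$, and (i) is proved.

For (ii), the orbit of $x+x'$ has equivariant holomorphic projections $\pi$ and $\pi'$ onto the orbits of $x$ and $x'$. They respect the Lagrangians, and the KKS form of the first orbit is the sum of the pullbacks of the other two. If $V$ and $V'$ are the extremal functions for $x$ and $x'$, then $V\circ\pi+V'\circ\pi'$ is a competitor for $x+x'$. Taking derivatives along $\exp(-it\xi)(x+x')$, we find that the support function of $C(x+x')$ is at least the sum of those of $C(x)$ and $C(x')$.
\end{proof}

For item (iii) we need some facts on Grassmannians. Let $W\subset\C^N$ be a $k$-plane on which the standard bilinear form is non-degenerate. By \eqref{eq:mostow} and the singular value decomposition,
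\begin{equation}\label{eq:normal}
W=P^\C\oplus\mathrm{span}\{\cosh(s_j)e_j-i\sinh(s_j)e'_j\,:\,1\leq j\leq m\}.
\end{equation}
Here $P\subset\R^N$ is a subspace, the $e_j,e'_j$ are orthonormal real vectors orthogonal to $P$, the $s_j$ are positive, and $m\leq\min(k,N-k)$. If $W=\exp(-i\xi)\C^k$ and the diagonal blocks of $\xi$ vanish, then the $s_j$ are the non-zero singular values of $\xi^{(k)}$. We set $\nu_k(W)=\sum s_j$. If the columns of $Q$ are a basis of $W$, we also set
\[h_k(W)=\frac12\log\frac{\det Q^*Q}{|\det Q^TQ|}=\frac12\sum_j\log\cosh(2s_j).\]
Thus $\nu_k-h_k$ is non-negative and bounded.

\begin{lemma}\label{lem:grass}
The function $\nu_k$ is well defined, locally Lipschitz and psh. The plane \eqref{eq:normal} lies in a locally closed complex submanifold $S(W)$ of the Grassmannian, of dimension $m(m+1)/2$, on which $\nu_k$ is pluriharmonic. Every plane in $S(W)$ contains $W\cap\overline W$ and is contained in $W+\overline W$, both times with codimension $m$.
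\end{lemma}

\begin{proof}
Let $T_W$ be the reflection which is $1$ on $W$ and $-1$ on its orthogonal complement for the bilinear form. It depends holomorphically on $W$, and its singular values other than $1$ are the numbers $\exp(\pm2s_j)$. Hence $2\nu_k(W)$ is the logarithm of the operator norm of $T_W$ acting on the exterior algebra of $\C^N$. This proves the first assertion.

Put $z_j=e_j-ie'_j$. For an invertible complex symmetric $m\times m$ matrix $b$ of operator norm less than $1$, let
\[W(b)=P^\C\oplus\mathrm{span}\Big\{z_j+\sum_lb_{lj}\bar z_l\,:\,1\leq j\leq m\Big\}.\]
These planes form $S(W)$, and $W$ corresponds to the diagonal matrix with entries $\exp(-2s_j)$. A unitary change of the basis $z_j$ amounts to a real orthogonal change of the basis $e_j,e'_j$. By Takagi's factorization, such a change makes $b$ diagonal with positive entries. Therefore $\nu_k(W(b))=-\frac12\log|\det b|$, which is pluriharmonic. The last assertion holds because $W\cap\overline W=P^\C$, while $W+\overline W$ is spanned by $P^\C$ and the $z_j,\bar z_j$.
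\end{proof}

\begin{proof}[Proof of item (iii) of Theorem \ref{thm:shape}]
Put $c_k=x_k-x_{k+1}$. The orbit $X$ is the manifold of flags made of one $k$-plane for each $k$ with $c_k>0$, and we denote by $\pi_k$ the projections to the Grassmannians. The $\KK$-invariant function $\sum c_kh_k\circ\pi_k$ vanishes on $L$ and satisfies the first identity in \eqref{eq:KN}, so it equals $h$. We claim that
\[V+h=\nu,\qquad\text{where }\nu=\sum c_k\,\nu_k\circ\pi_k.\]
This implies \eqref{eq:explicit} by \eqref{eq:support}: since $\nu_k$ is locally Lipschitz, the diagonal blocks of $\xi$ do not affect its derivative along $\exp(-it\xi)\C^k$ at $t=0^+$. By \eqref{eq:compare} we have $\nu\leq V+h$, so only the reverse inequality needs proof.

We first show that through each point $y=(W_1\subset\dots\subset W_l)$ of $X^*\setminus L$ there passes a non-constant holomorphic disk on which $\nu$ is harmonic. Let $m_j$ be the integer attached to $W_j$ in \eqref{eq:normal}. These integers are not all zero. We have
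\[W_j\cap\overline{W}_j\subset W_{j+1}\cap\overline{W}_{j+1},\qquad W_j+\overline{W}_j\subset W_{j+1}+\overline{W}_{j+1}.\]
So, by Lemma \ref{lem:grass}, the inclusion of a plane of $S(W_j)$ in a plane of $S(W_{j+1})$ is expressed by $m_jm_{j+1}$ holomorphic equations. The flags in $\prod S(W_j)$ therefore form an analytic set whose dimension at $y$ is at least
\[\delta=\sum_j\tfrac12m_j(m_j+1)-\sum_jm_jm_{j+1}.\]
By the hypothesis on $x$, after adding zeros at the start of the sequence $(m_j)$ or reversing it, we may assume that it is $(m_1,m_2,m_3)$ with $m_1\leq1$. Then
\[2\delta=\begin{cases}(m_2-m_3)^2+m_2+m_3&\text{if }m_1=0,\\(m_2-m_3)^2-(m_2-m_3)+2&\text{if }m_1=1.\end{cases}\]
In both cases $\delta>0$, so the analytic set contains a non-constant disk through $y$. By Lemma \ref{lem:grass}, $\nu$ is harmonic on it.

Now fix $0<s<1$ and consider the continuous function
\[w=s(V+h)+\tfrac{1-s}{2}\,h-\nu.\]
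It vanishes on $L$. Since $\nu\geq h$, it is at most $s\max V-\frac{1-s}{2}h$, so it attains its maximum on $X^*$. Suppose that this happens at a point $y\notin L$. On the disk through $y$ the function $w$ is subharmonic, hence constant. Then $\frac{1-s}{2}h=w+\nu-s(V+h)$ is superharmonic on the disk, which contradicts $dd^ch=\w>0$. Thus $w\leq0$, and letting $s\to1$ we obtain $V+h\leq\nu$.
\end{proof}

\begin{example}\label{ex:su3}
Let $X$ be a regular orbit of $\su(3)$, and put $a=x_1-x_2$ and $b=x_2-x_3$. We identify $\mathfrak{so}(3)$ with $\R^3$ through the cross product, and with its dual through the dot product. Formula \eqref{eq:explicit} becomes
\[F(v)=a\sqrt{v_2^2+v_3^2}+b\sqrt{v_1^2+v_2^2}.\]
The closed fiber of $D$ is thus the sum of two round disks of radii $a$ and $b$ lying in perpendicular planes. Its volume is $2\pi ab(a+b)$, and the volume of $L=\mathrm{SO}(3)/\Z_2^2$ is $2\pi^2$. Their product $(2\pi)^3ab(a+b)/2$ is the Liouville volume of $X$, in agreement with Proposition \ref{pro:volume}.
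\end{example}

\begin{proof}[Proof of Proposition \ref{pro:sharp}]
We keep the identifications of Example \ref{ex:su3}, so $\mu$ takes values in $\R^3$ and norms are Euclidean. The group $\KK_x\cong\Z_2^2$ is generated by the half turns about the coordinate axes. Write $y(v)=\exp(-iv)x$, and let $\theta_j$ be the angle between $v$ and the $j$-th axis. From $h=ah_1\circ\pi_1+bh_2\circ\pi_2$ we get
\[h(y(v))=\tfrac a2\log\big(\cos^2\theta_1+\sin^2\theta_1\cosh2|v|\big)+\tfrac b2\log\big(\cos^2\theta_3+\sin^2\theta_3\cosh2|v|\big).\]
If $v$ lies on a coordinate axis, then so does $\mu(y(v))$, by equivariance. Hence \eqref{eq:KN} gives
\begin{equation}\label{eq:axes}
|\mu(y(v))|<b\ \text{ on the first axis},\qquad|\mu(y(v))|<a\ \text{ on the third axis}.
\end{equation}
On the circle $S_T$ of radius $T$ in the plane $v_1=v_3$ we have $\sin^2\theta_1=\sin^2\theta_3\geq\frac12$, and so $h(y(v))\geq(a+b)(T-\log2)$. By \eqref{eq:slope}, for large $T$,
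\begin{equation}\label{eq:circle}
|\mu(y(v))|>\sqrt{a^2+b^2}\qquad\text{for all }v\in S_T.
\end{equation}

Suppose that $\psi$ is an equivariant symplectomorphism from $X^*$ onto $\KK\times_{\KK_x}C\subset T^*L$, where $C\subset\R^3$ is open, convex and $\KK_x$-invariant. Since $\mathrm{SO}(3)$ is semisimple, $\psi$ intertwines $\mu$ with the momentum map $[k,p]\mapsto kp$. Thus $\psi(x)=[g,0]$ for some $g$ normalizing $\KK_x$. Composing with $[k,p]\mapsto[kg^{-1},gp]$, we may assume that $\psi$ is the identity on $L$.

Both $X^*\cong\KK\times_{\KK_x}\R^3$ and its image retract by deformation onto $L$. So $\psi$ lifts to a diffeomorphism $\KK\times\R^3\to\KK\times C$ of the four-sheeted coverings which is the identity on $\KK\times\{0\}$. By uniqueness of lifts it is $\KK\times\KK_x$-equivariant. Dividing by $\KK$, we obtain a $\KK_x$-equivariant homeomorphism
\[\bar\psi:\R^3\to C,\qquad|\bar\psi(v)|=|\mu(y(v))|.\]

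Each axis is the fixed point set of a half turn, so $\bar\psi$ maps it onto its intersection with $C$. The projection of $p\in C$ to an axis is the midpoint of $p$ and its image under a half turn, so it lies in $C$. By \eqref{eq:axes},
\[C\subset\{|p_1|<b,\ |p_3|<a\}.\]
The points $(0,\pm T,0)$ of $S_T$ are exchanged by a half turn, so their images are opposite points of the second axis. Hence the second coordinate of $\bar\psi$ vanishes somewhere on $S_T$. At that point $|\bar\psi|<\sqrt{a^2+b^2}$, which contradicts \eqref{eq:circle}.
\end{proof}

\section{Appendix: Real analyticity of the symplectomorphism}

We approximate and then correct the error by Moser's method, as in the work of Kutzschebauch and Loose \cite{KL}. We use two facts about the strong (Whitney) $C^2$ topology: real analytic maps from a real analytic manifold to a Euclidean space are dense among smooth maps, and the diffeomorphisms between two manifolds without boundary form an open set (\cite{Gr}, \cite[Chapter 2]{Hi}).

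\begin{proof}[Proof of Proposition \ref{pro:analytic}]
Let $\psi_0:X^\circ\to D$ be the given symplectomorphism. It takes $L$ onto the zero section, so $X^\circ$ retracts by deformation onto $L$. The closed form $\psi_0^*\lambda-d^ch$ is $\varepsilon$-invariant and vanishes along $L$. It is therefore the differential of an $\varepsilon$-invariant smooth function $S_0$.

The base point and the momentum map embed $T^*L$ as an invariant real analytic submanifold of the orthogonal representation $\gg^\sigma\oplus\kk$ of $\Gamma$. Approximate $S_0$, and $\psi_0$ regarded as a map to this vector space, by real analytic maps. Averaging over the compact group $\Gamma$ restores the symmetries, preserves analyticity, and is continuous in the strong topology. We then compose the second map with the nearest point projection onto $T^*L$, which is equivariant and real analytic. In this way we obtain an $\varepsilon$-invariant real analytic function $S_1$ and an equivariant real analytic diffeomorphism $\psi_1:X^\circ\to D$, as close as we wish to $S_0$ and $\psi_0$.

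The 1-form
\[\vartheta=\psi_1^*\lambda-d^ch-dS_1\]
is real analytic and $\varepsilon$-invariant, it satisfies $\psi_1^*d\lambda=\w+d\vartheta$, and it can be made arbitrarily small in the strong $C^1$ topology. Fix a complete Riemannian metric on $X^\circ$. If $\vartheta$ is small enough, the forms $\w_\tau=\w+\tau\,d\vartheta$, $\tau\in[0,1]$, are symplectic, and the vector fields given by $\w_\tau(Y_\tau,\cdot)=-\vartheta$ have length at most one. Their time one map $g$ is then an equivariant real analytic diffeomorphism of $X^\circ$ with $g^*\w_1=\w$. The map $\psi=\psi_1\circ g$ has the required properties.
\end{proof}

\end{document}
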